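\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\definecolor{navy}{rgb}{0, 0, 0.75}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, allcolors=navy]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\usepackage{thmtools}
\usepackage{thm-restate}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sam}{sam}
\DeclareMathOperator{\stat}{stat}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bit}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
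\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Characterizing Sample-Based Testability up to a Square via Pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
What must a property of Boolean functions look like if a circuit of size $s$ can test it from $m$ random labeled examples? Dwork and Tankala, building on Blais and Yoshida, showed that it is essentially determined by the function's densities on an efficiently computable partition with $2^{2^{O(m)}}$ parts. Turning this partition back into a tester takes doubly exponentially many samples. We reduce the loss to a square by allowing the sets to overlap. For constant accuracy, the distance to the property is determined by the function's correlations with $2^{O(m^2)}$ fixed circuits of size $O(m^2s)$, and any such description gives back a tester with $O(m^2)$ samples. The exponent $2$ is optimal. We also sharpen the partition theorem itself: the worst-case number of parts is $2^{2^{m \pm O(\log m)}}$, and random restrictions of the tester attain this bound.

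Our main tool is the pinning lemma, which we use to repair a function whenever a few correlations fail to separate it from the property. As a consequence, sample-based distance estimation is at most quadratically harder than testing. Up to logarithmic factors, the same holds for every property of distributions on a finite domain. This removes the label-invariance assumption from a theorem of Chakraborty, Fischer, Ghosh, Mishra, and Sen.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A sample-based property tester \cite{GGR98,GR16} sees the values of an unknown function at a few random points. From these values, it must decide whether the function has a given property or is far from every function that does. A basic aim of the area is to explain the cost of this task in terms of the property alone. Such an explanation has two directions: a tester should yield some structure, and the structure should yield a tester. Its quality can be measured by how much is lost on the round trip.

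We study this question for functions $f : \cX \to \bit$ on $\cX = \bit^n$, keeping track of both the number of samples and the circuit size of the tester. The known characterization by symmetry loses two exponentials in the number of samples. We give a characterization that loses only a square, and we show that neither of these losses can be reduced for its respective kind of structure.

\subsection{Background}

Let $\dist(f,g)$ be the fraction of inputs on which $f$ and $g$ differ. For a nonempty set $\cP$ of Boolean functions, let $\cP_\eps = \{g : \dist(g,\cP) \le \eps\}$. A tester with \emph{proximity} $\eps$ accepts members of $\cP$ and rejects functions outside $\cP_\eps$, each with probability at least $2/3$.

A property is \emph{$k$-part symmetric} if membership depends only on the densities of the function on the parts of a fixed partition of $\cX$ into $k$ sets. It has \emph{partition complexity} $s$ if a circuit of size $s$ can name the part that contains a given point. Blais and Yoshida \cite{BY19} proved that constant-sample testability amounts to approximate constant-part symmetry. The main theorem of Dwork and Tankala adds control over the partition complexity.

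\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{DT26}}]
\label{thm:dt}
If a size-$s$ circuit tests $\cP$ with proximity $\eps$ from $m$ samples, then there is a property $\cQ$ with $\cP \subseteq \cQ \subseteq \cP_\eps$ that is $2^{2^{O(m)}}$-part symmetric and has partition complexity $2^{O(m)}s$. In the other direction, $k$-part symmetry with partition complexity $s$ yields a tester with $(k/\eps)^{O(1)}$ samples and size $(k/\eps)^{O(1)}s + (k/\eps)^{O(k)}$.
\end{theorem}

The proof in \cite{DT26} gives $2^{O(m4^m)}$ parts, so the forward direction says nothing once $m \ge \log_2 n$. Composing the two directions turns $m$ samples into doubly exponentially many, and it adds a triply exponential term to the circuit size. Theorem~\ref{thm:dt} is therefore an equivalence only when $m$ is constant or grows extremely slowly.

\subsection{Results Overview}

The loss comes from insisting on disjoint sets. A family of $N$ overlapping sets may generate $2^N$ atoms, yet all $N$ densities can be estimated from $O(\log N)$ samples. We will work with such families directly. Write $\ip{a}{b} = \E_{x \sim \cX}[a(x)b(x)]$.

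\begin{definition}[Determining Family]
\label{def:determine}
A \emph{statistic} is a function $\phi : \cX \to \{-1,0,1\}$, and its \emph{complexity} is its circuit size. For a nonempty family $\cF$ of statistics, set
\[
\norm{v}_\cF = \max_{\phi \in \cF}\, \abs{\ip{\phi}{v}}, \qquad d_\cF(g,\cP) = \min_{f \in \cP}\, \norm{f-g}_\cF.
\]
We say that $\cF$ \emph{determines} $\cP$ with proximity $\eps$ and \emph{margin} $\delta \in (0,1]$ if $d_\cF(g,\cP) > \delta$ for all $g \notin \cP_\eps$.
\end{definition}

Our first result implies the forward direction of Theorem~\ref{thm:dt}, with $2^m$ in place of $4^m$ up to polynomial factors. It also says much more: the property is determined by only singly exponentially many densities, and these are needed only to accuracy about $1/m$.

\begin{restatable}{theorem}{thmrestrict}
\label{thm:restrict}
Suppose that a size-$s$ circuit tests $\cP$ with proximity $\eps$ from $m$ samples. Then $\cP$ is determined with proximity $\eps$ and margin $1/(7m)$ by $O(m^5 2^m)$ Boolean statistics, each of complexity at most $s$. Consequently, $\cP \subseteq \cQ \subseteq \cP_\eps$ for a $2^{O(m^5 2^m)}$-part symmetric property $\cQ$ with partition complexity $O(m^5 2^m s)$.
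\end{restatable}

These statistics are obtained by fixing inputs of the tester at random, so they can be generated without any knowledge of $\cP$. Our main result uses a larger family to make the margin independent of $m$. This family captures the distance of \emph{every} function from the property.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Suppose that a size-$s$ circuit tests $\cP$ with proximity $\eps$ from $m$ samples, and let $\eta \in (0,1)$. There is a family $\cF$ of $2^{O(m^2 + \eta^{-4})}$ statistics, each of complexity $O(m^2 s/\eta^2)$, such that every $g : \cX \to \bit$ satisfies
\[
\dist(g,\cP) - \eps - \eta \;\le\; d_\cF(g,\cP) \;\le\; \dist(g,\cP).
\]
In particular, $\cF$ determines $\cP$ with proximity $\eps + 2\eta$ and margin $\eta$.
\end{restatable}

All constants hidden in these statements are absolute. Both theorems have the same converse.

\begin{restatable}{theorem}{thmconverse}
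\label{thm:converse}
Let $\cF$ consist of $N$ statistics of complexity at most $s$, and let $\delta \in (0,1]$. For any $\cP$, one can estimate $d_\cF(g,\cP)$ to within $\delta$, with probability at least $2/3$, from $\ell = O(\log(2N)/\delta^2)$ samples by a circuit of size $O(\ell N s) + (2N)^{O(1/\delta^2)}$. If $\cF$ determines $\cP$ with proximity $\eps$ and margin $\delta$, then $\cP$ is testable with proximity $\eps$ within the same bounds.
\end{restatable}

The following table compares the round trips for constant $\eps$ and $\eta$, starting from a tester with $m$ samples and size $s$. The first and third rows increase the proximity by an arbitrarily small constant, and the second row preserves it.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
 & Structure & Samples recovered & Size recovered \\ \hline
Theorem~\ref{thm:dt} \cite{DT26} & $2^{2^{O(m)}}$ parts & $2^{2^{O(m)}}$ & $2^{2^{O(m)}}s + 2^{2^{2^{O(m)}}}$ \\
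Theorems~\ref{thm:restrict} and~\ref{thm:converse} & $O(m^5 2^m)$ statistics & $O(m^3)$ & $2^{O(m)}s + 2^{O(m^3)}$ \\
Theorems~\ref{thm:main} and~\ref{thm:converse} & $2^{O(m^2)}$ statistics & $O(m^2)$ & $2^{O(m^2)}s$
\end{tabular}
\end{center}

To summarize the resulting equivalence, let $\sam_\eps(\cP) \ge 1$ be the sample complexity of testing $\cP$ with proximity $\eps$. Let $\stat_\eps(\cP)$ be the infimum of $\ln(2\abs{\cF})/\delta^2$ over families $\cF$ that determine $\cP$ with proximity $\eps$ and margin $\delta$. The three theorems, with $\eta = \eps/2$, immediately give the following.

\begin{corollary}
\label{cor:char}
For all $\cP$ and $\eps \in (0,1)$,
\[
\Omega\bigl(\sam_\eps(\cP)\bigr) \le \stat_\eps(\cP) \le O\bigl(\sam_\eps(\cP)^3\bigr)
\quad\text{and}\quad
\stat_{2\eps}(\cP) \le O\bigl(\sam_\eps(\cP)^2/\eps^2 + \eps^{-6}\bigr).
\]
Moreover, $\cP$ is testable from $\mathrm{polylog}(n)$ samples in size $2^{\mathrm{polylog}(n)}$ if and only if it is determined, with the same proximity and margin $1/\mathrm{polylog}(n)$, by $2^{\mathrm{polylog}(n)}$ statistics of complexity $2^{\mathrm{polylog}(n)}$.
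\end{corollary}

\subsubsection{Distance Estimation}

Theorems~\ref{thm:main} and~\ref{thm:converse}, each applied with accuracy $\eta/2$, convert any tester into a distance estimator in the sense of \cite{PRR06}.

\begin{corollary}
\label{cor:estimate}
Suppose that $\cP$ is testable with proximity $\eps$ from $m$ samples, and let $\eta \in (0,1)$. From $O(m^2/\eta^2 + \eta^{-6})$ samples of $g$, one can compute a number that lies in $[\dist(g,\cP) - \eps - \eta,\ \dist(g,\cP) + \eta]$ with probability at least $2/3$.
\end{corollary}

The method also applies to properties of distributions on $[D]$, where $D \ge 2$ and distance is total variation. Chakraborty et al.\ \cite{CFGMS22} proved a nearly quadratic bound on the cost of tolerance for label-invariant properties and for non-concentrated ones. They left open the case of general properties, and they also asked about the sample-based model of Corollary~\ref{cor:estimate}. The next theorem handles all distribution properties. Unlike the distributional version of Theorem~\ref{thm:dt} in \cite{DT26}, it has no density assumption, although it does not bound circuit size.

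\begin{restatable}{theorem}{thmdistr}
\label{thm:distr}
Suppose that a nonempty set $\cP$ of distributions on $[D]$ is testable with proximity $\eps$ from $m$ samples. Let $\eta \in (0,1)$ and $M = (m^2 + \eta^{-4})\log^2 D$. There is a family $\cS$ of $2^{O(M)}$ subsets of $[D]$ such that, for all $f \in \cP$ and all distributions $g$,
\[
\dist(g,\cP) \le \eps + \eta + \max_{S \in \cS}\, \abs{f(S) - g(S)}.
\]
Hence $\dist(g,\cP)$ can be estimated to within $\eps + 2\eta$ from $O(M/\eta^2)$ samples.
\end{restatable}

For small constant $\eps$ and $\eta$, this sample bound is optimal up to logarithmic factors. Uniformity is testable from $O(\sqrt{D})$ samples \cite{Pan08}, whereas estimating the distance to uniformity takes $\Omega(D/\log D)$ samples \cite{VV11}.

\subsubsection{Lower Bounds}

The number of parts in Theorem~\ref{thm:restrict} cannot be substantially reduced. In particular, the two exponentials in Theorem~\ref{thm:dt} are inherent to partitions.

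\begin{restatable}{theorem}{thmparts}
\label{thm:parts}
Let $\eps \in (0,1/2)$, $\beta = 1-2\eps$, and $n = \lfloor (1-\eps)^{-m}/3 \rfloor$, and suppose that $n \ge 1$ and $2^n > 8n/\beta^2$. The set $\cP$ of dictators $x \mapsto x_i$ on $\bit^n$ is testable with proximity $\eps$ from $m$ samples in size $O(mn)$. However, every $k$-part symmetric $\cQ$ with $\cP \subseteq \cQ \subseteq \cP_\eps$ has $\ln k \ge \beta^2 n/8$.
\end{restatable}

This bound is doubly exponential in $m$ for each fixed $\eps$. Taking $\eps = 1/2 - 1/(2m)$ gives $\ln k = \Omega(2^m/m^2)$. Together with Theorem~\ref{thm:restrict}, it follows that the worst-case number of parts, over all $n$, $\eps$, and $m$-sample testable properties, satisfies
\[
\log_2 \log_2 k = m \pm O(\log m).
\]
The square in Theorem~\ref{thm:main} and Corollary~\ref{cor:estimate} is also necessary.

\begin{restatable}{theorem}{thmsquare}
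\label{thm:square}
Let $n > d$ and $K = 2^d$, and let $\cP$ consist of the functions that depend only on the first $d$ input bits.
\begin{enumerate}[(a)]
\item For $\eps \in (0,1/2)$, we have $\sam_\eps(\cP) = O(\sqrt{K/\eps} + 1/\eps)$ and $\stat_\eps(\cP) \ge 2K$.
\item For each fixed $B = 2^{n-d}$, there is an $\eps > 0$ such that estimating $\dist(g,\cP)$ to within $2\eps$ requires $\Omega(K^{1-1/B})$ samples as $K \to \infty$.
\end{enumerate}
\end{restatable}

We make no optimality claim for the dependence on $\eta$, for the logarithms in Theorem~\ref{thm:distr}, or for the circuit sizes. In particular, our round trip still loses a single exponential in circuit size.

\subsection{Technical Overview}

Let $p(h)$ be the probability that the tester accepts when a point $x$ receives the label $1$ with probability $h(x)$. This is a polynomial in the values of $h : \cX \to [0,1]$.

\paragraph{Step 1: Covering the Gradients} After division by $m$, every gradient of $p$ is an average of differences of \emph{restrictions} of the tester, in which all inputs but one sample point are fixed. For any one $h$, a few random restrictions approximate this average. Their points can be chosen without knowing $h$, which influences only their labels. Since there are few possible labelings, the gradients have a small net, and a union bound over this net proves Theorem~\ref{thm:restrict}.

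\paragraph{Step 2: Pinning} The margin $1/m$ from Step 1 leads to a cubic loss. To do better, consider a \emph{random} pair $(f,g)$ with $f \in \cP$, and reveal both functions at $t$ random points. Let $h_0$ and $h_1$ be the posterior means of $f$ and $g$. For a suitable $t = O(m^2)$, the next $m$ samples are nearly independent under the posterior. The tester therefore cannot tell $f$ from $h_0$, or $g$ from $h_1$.

\paragraph{Step 3: Repairing} There is a rule for randomly flipping labels that turns $h_1$ into $h_0$ at cost $\norm{h_0 - h_1}_1$. We apply this rule to $g$ itself. By Step 2, the tester treats the result as it treats $f$, so the result is often close to $\cP$. The cost of the repair is about $\ip{\phi}{f-g}$, where $\phi$ is the sign of $h_0 - h_1$. Thus $\phi$ certifies the distance of $g$ from $\cP$, and once the revealed points are fixed, there are only $4^t$ possibilities for $\phi$.

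\paragraph{Step 4: Covering All Pairs} The sign of $h_0 - h_1$ may be hard to compute. A minimax argument replaces it by a threshold of a few restrictions from Step 1. These thresholds form a class small enough that only $2^{\mathrm{poly}(m)}$ pairs $(f,g)$ are essentially different. A greedy cover of these pairs then gives Theorem~\ref{thm:main}.

\subsection{Related Work}

\paragraph{Characterizations of Testability} The closest work is \cite{DT26}. We use their restrictions, and our gradient formula is an infinitesimal form of the hybrid argument in their Lemma~3.2. We do not need their supersimulators. Similar hybrid arguments relate refutation to learning \cite{Vad17,KL18}.

Two further results of \cite{DT26} address larger $m$. One puts every tester into a normal form that counts consistent functions from lists of size $2^{O(m)}$. That form does not bound circuit size, and its converse assumes that the counter is already a valid tester. The other describes properties by regularity templates, and its round trip uses $\widetilde{O}(m^4 s/\eps^2)$ samples, a bound that grows with the circuit size. The testing dimension of \cite{BBBY12} captures sample complexity up to constants, but it is defined through the distinguishability of sample distributions and does not describe the property's structure. Testing with respect to norms of the form $\norm{\cdot}_\cF$, for a given family $\cF$, is studied in \cite{BDF26}.

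\paragraph{Testing versus Estimation} Fischer and Newman \cite{FN07} showed that testable properties of dense graphs are estimable, by editing a graph to match a modified summary. After improvements in \cite{GKS23}, Carenini and Seth \cite{CS26} recently achieved a polynomial loss in that model. They use derivatives of the tester, a penalized distance, weak regularity, and a subsampling theorem for constraint satisfaction problems. Derivatives and a penalty also appear in our Lemmas~\ref{lem:gradient} and~\ref{lem:separate}. Their theorem concerns edge queries to graphs, but we expect that their method can be adapted to give some polynomial bound in our model. What is new in Corollary~\ref{cor:estimate} is the optimal exponent, along with the fixed family of statistics behind it.

\paragraph{Pinning and Duality} The pinning lemma is due to Montanari \cite{Mon08} and to Raghavendra and Tan \cite{RT12}; versions for many variables appear in \cite{MR17,JKR19}. Lemma~\ref{lem:separate} adapts the duality proof of the dense model theorem \cite{RTTV08,Gow10}. We sparsify convex combinations by Maurey's sampling method \cite{Pis81}, and our packing argument follows the one used for learning under a fixed distribution \cite{BI91}.

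\subsection{Paper Organization}

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:restrict} proves Theorems~\ref{thm:restrict} and~\ref{thm:converse}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its distributional version, Theorem~\ref{thm:distr}. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

The norms $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are taken with respect to the uniform distribution on $\cX$. We write $\cB(a)$ for the Bernoulli distribution with mean $a$, $[z]_a^b$ for the point of $[a,b]$ nearest to $z$, $z_+ = \max(z,0)$, and $\pm\cF = \cF \cup -\cF$. Entropies are in nats. Circuits have fan-in two and at least one gate, and fixing inputs does not increase their size.

\paragraph{Testers} An $m$-sample tester is a Boolean function $T(x,y,r)$ of points $x \in \cX^m$, labels $y \in \bit^m$, and a random seed $r$, where the output $1$ means acceptance. For $h : \cX \to [0,1]$, define
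\[
p(h) = \E\bigl[T(x,y,r)\bigr],
\]
where the $x_i$ are independent and uniform and, given $x$, the labels $y_i \sim \cB(h(x_i))$ are independent. Thus $p \ge 2/3$ on $\cP$, and $p \le 1/3$ on Boolean functions outside $\cP_\eps$. It follows that any random Boolean function $g'$ satisfies
\begin{equation}
\label{eq:sound}
\Pr[g' \in \cP_\eps] \ge \tfrac{3}{2}\bigl(\E[p(g')] - \tfrac{1}{3}\bigr).
\end{equation}
Our bounds on numbers of samples and statistics do not depend on $s$ or on the distribution of $r$, so they hold for arbitrary testers.

\paragraph{Regularity} We use the regularity lemma of Trevisan, Tulsiani, and Vadhan only to count functions up to indistinguishability.

\begin{lemma}[\cite{TTV09}, in the form of {\cite[Lemma 2.4]{DT26}}]
\label{lem:ttv}
Let $\cF$ be a family of statistics and let $\delta > 0$. For each $h : \cX \to [0,1]$, there are $j < 2/\delta^2$ and $\phi_1, \ldots, \phi_j \in \pm\cF$ such that
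\[
\Bigl\lVert h - \bigl[\tfrac{\delta}{2}(\phi_1 + \cdots + \phi_j)\bigr]_0^1 \Bigr\rVert_\cF \le \delta.
\]
\end{lemma}

Grouping functions according to the sequence $\phi_1, \ldots, \phi_j$ gives the following consequence.

\begin{corollary}[Nets]
\label{cor:net}
The functions $\cX \to [0,1]$ can be divided into at most $(2\abs{\cF}+1)^{2/\delta^2}$ classes, each of diameter at most $2\delta$ in $\norm{\cdot}_\cF$.
\end{corollary}

\paragraph{Pinning} Let $U$ and $\Sigma$ be finite sets with $\abs{\Sigma} \ge 2$. Let $\nu$ be a random distribution on $U \times \Sigma$ that takes finitely many values and whose marginal on $U$ is always uniform. Given $\nu$, draw $w_1, w_2, \ldots$ independently from $\nu$. For a time $t$ and a block length $b$, put
\[
W = (w_1, \ldots, w_t), \qquad \bar\nu = \E[\nu \mid W], \qquad \Delta(W) = \TV\bigl(\E[\nu^{\otimes b} \mid W],\ \bar\nu^{\otimes b}\bigr).
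\]
So $\Delta(W)$ measures how far the next $b$ samples are from independent, given $W$. We write $\nu(A)$ for the mean of a function $A$ under $\nu$. The following form of the pinning lemma is standard, and we include its proof to fix the constants.

\begin{lemma}[Pinning]
\label{lem:pin}
Let $\rho > 0$ and let $b \ge 400/\rho^2$ be an integer. There is a $t \le 5000\, b^2 \ln\abs{\Sigma}$ such that:
\begin{enumerate}[(a)]
\item $\E[\Delta(W)] \le 1/100$;
\item if $A : U \times \Sigma \to [-1,1]$ is determined by $W$, then $\abs{\nu(A) - \bar\nu(A)} \le \rho$ with probability at least $97/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j = H(w_{j+1} \mid w_1, \ldots, w_j)$. This sequence is nonincreasing, because the samples are exchangeable and conditioning reduces entropy. It lies in $[\ln\abs{U}, \ln\abs{U} + \ln\abs{\Sigma}]$, because the first coordinate of $w_{j+1}$ is uniform and independent of the past. Set $R = \lceil 5000\, b \ln\abs{\Sigma} \rceil$. By telescoping, some $t \in \{0, b, \ldots, (R-1)b\}$ has $a_t - a_{t+b} \le 1/(5000b)$. Given $W$, each of the next $b$ samples has law $\bar\nu$, so the chain rule gives
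\[
\E\Bigl[\mathrm{KL}\bigl(\E[\nu^{\otimes b} \mid W] \,\big\Vert\, \bar\nu^{\otimes b}\bigr)\Bigr] = \sum_{j=0}^{b-1} (a_t - a_{t+j}) \le b(a_t - a_{t+b}) \le \frac{1}{5000}.
\]
Part (a) follows from Pinsker's and Jensen's inequalities.

For (b), let $\widehat{A}$ be the average of $A$ over $w_{t+1}, \ldots, w_{t+b}$. By Chebyshev's inequality, an average of $b$ independent copies of a $[-1,1]$-valued variable misses its mean by more than $\rho/2$ with probability at most $4/(b\rho^2) \le 1/100$. Conditioning on $(\nu, W)$ shows that $\abs{\widehat{A} - \nu(A)} > \rho/2$ has probability at most $1/100$. Conditioning on $W$ alone and comparing with $\bar\nu^{\otimes b}$ shows that $\abs{\widehat{A} - \bar\nu(A)} > \rho/2$ has probability at most $1/100 + \E[\Delta(W)]$. A union bound finishes the proof.
\end{proof}

\section{Finding Few Restrictions}
\label{sec:restrict}

This section proves Theorem~\ref{thm:restrict} and the converse, Theorem~\ref{thm:converse}. The key lemma, in Section~\ref{sec:gradient}, says that one small family of restrictions controls the acceptance probability of all functions at once. It will be used again in Section~\ref{sec:main}.

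\subsection{Covering the Gradients}
\label{sec:gradient}

\begin{definition}[Contexts and Restrictions]
A \emph{context} $z = (i, x_{\neq i}, r)$ consists of an index $i \in [m]$, points $x_j \in \cX$ for $j \neq i$, and a seed $r$. In a random context, these are independent, the index and points are uniform, and $r$ is drawn as the tester draws it. For $y \in \bit^m$, the \emph{restriction} $T_{z,y} : \cX \to \bit$ maps $x_i$ to $T(x,y,r)$.
\end{definition}

Each context has $2^m$ restrictions, and their complexity is at most the size of $T$.

\begin{lemma}[Gradient Covering]
\label{lem:gradient}
Let $\cF_0$ consist of all restrictions of $Cm^5$ independent random contexts, for a sufficiently large absolute constant $C$. With probability at least $99/100$, all $h, h' : \cX \to [0,1]$ satisfy
\begin{equation}
\label{eq:lipschitz}
\abs{p(h) - p(h')} \le 2m \norm{h - h'}_{\cF_0} + \frac{1}{100}.
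\end{equation}
\end{lemma}

\begin{proof}
We identify the gradients of $p$, show that they have a small net, and then approximate every point of the net.

\paragraph{Step 1: Computing the Gradient} For a context $z$ with index $i$ and labels $y_{\neq i} \in \bit^{m-1}$, let $\partial_{z,y_{\neq i}}$ be the restriction with $y_i = 1$ minus the restriction with $y_i = 0$. Define
\[
G_h = \E\bigl[\partial_{z,y_{\neq i}}\bigr] : \cX \to [-1,1],
\]
where $z$ is a random context and the labels $y_j \sim \cB(h(x_j))$ are independent given $z$. We have
\[
p(h) = \E_{x,r} \sum_{y \in \bit^m} T(x,y,r) \prod_{j=1}^m h(x_j)^{y_j}\bigl(1-h(x_j)\bigr)^{1-y_j}.
\]
By the product rule, the derivative of $p$ at $h$ in the direction $v$ is $m\ip{G_h}{v}$. The mean value theorem therefore gives, for some $h^*$ on the segment between $h$ and $h'$,
\begin{equation}
\label{eq:mvt}
p(h) - p(h') = m\ip{G_{h^*}}{h - h'}.
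\end{equation}

\paragraph{Step 2: Bounding the Net} Let $\alpha = 1/(300m)$ and $\kappa = 2/\alpha^2$. A \emph{batch} is a list of $\kappa$ independent random contexts. An \emph{average} of the batch is obtained by choosing labels $y_{\neq i}$ for each context and averaging the $\kappa$ resulting functions $\partial_{z,y_{\neq i}}$. A batch has at most $2^{(m-1)\kappa}$ averages. Say that it \emph{covers} $G_h$ if one of them is within $\alpha$ of $G_h$ in $\norm{\cdot}_2$.

Fix $h$. If we draw the labels according to $h$, then the $\kappa$ terms are independent, bounded by $1$, and have mean $G_h$. The expected squared distance of their average from $G_h$ is then at most $1/\kappa = \alpha^2/2$. By Markov's inequality, a batch covers $G_h$ with probability at least $1/2$.

Now let $\cH$ be any finite set of gradients $G_h$ at pairwise distances greater than $2\alpha$. In expectation, a batch covers at least half of $\cH$. Each average accounts for at most one member of $\cH$, so $\abs{\cH} \le 2 \cdot 2^{(m-1)\kappa} \le 2^{m\kappa}$. Fix a maximal such $\cH$. Every gradient is within $2\alpha$ of a member of $\cH$.

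\paragraph{Step 3: Covering the Net} Draw $m\kappa + 7$ independent batches, which uses $O(m^5)$ contexts. Except with probability $\abs{\cH}\, 2^{-m\kappa-7} < 1/100$, each member of $\cH$ is covered by some batch. In that event, the gradient $G_{h^*}$ in \eqref{eq:mvt} is within $3\alpha$ of an average $A$ of differences of members of $\cF_0$. Since $\norm{h-h'}_2 \le 1$, we obtain
\[
\abs{p(h) - p(h')} \le m\abs{\ip{A}{h-h'}} + 3m\alpha \le 2m\norm{h-h'}_{\cF_0} + \frac{1}{100}. \qedhere
\]
\end{proof}

\subsection{Constructing the Partition}

\thmrestrict*

\begin{proof}
Fix a family $\cF_0$ satisfying \eqref{eq:lipschitz}, with $N = O(m^5 2^m)$ members. If $f \in \cP$ and $g \notin \cP_\eps$, then $p(f) - p(g) \ge 1/3$. Hence $\norm{f-g}_{\cF_0} \ge 97/(600m) > 1/(7m)$, as claimed.

Let $\cQ = \{g : d_{\cF_0}(g,\cP) \le 1/(7m)\}$, so that $\cP \subseteq \cQ \subseteq \cP_\eps$. Partition $\cX$ according to the $N$-bit string $(\phi(x))_{\phi \in \cF_0}$, which we use as the name of the part. There are at most $2^N$ parts, and the name can be computed in size $Ns$. Membership in $\cQ$ depends only on the numbers $\ip{\phi}{g}$, which depend only on the densities of $g$ on the parts.
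\end{proof}

If one is content with the $2^{2^{O(m)}}$ parts of Theorem~\ref{thm:dt}, then the partition complexity can be bounded without reference to $m$.

\begin{corollary}
For each $\gamma \in (0,1]$, the hypothesis of Theorem~\ref{thm:restrict} also gives $\cP \subseteq \cQ \subseteq \cP_\eps$ for a $2^{2^{O(m/\gamma)}}$-part symmetric property $\cQ$ with partition complexity $O(s^{1+\gamma})$.
\end{corollary}

\begin{proof}
If $m^5 2^m \le s^\gamma$, apply Theorem~\ref{thm:restrict}. Otherwise $s \le 2^{O(m/\gamma)}$. Let $J \subseteq [n]$ be the set of coordinates that the circuit reads in at least one sample point, so $\abs{J} = O(s)$. Then $p(g)$ depends only on the densities of $g$ on the $2^{\abs{J}}$ subcubes obtained by fixing these coordinates. Take this partition and $\cQ = \{g : p(g) \ge 1/2\}$.
\end{proof}

\subsection{Recovering a Tester}

\thmconverse*

\begin{proof}
By Corollary~\ref{cor:net}, there is a set $\cP^* \subseteq \cP$ of size at most $(2N+1)^{72/\delta^2}$ such that every member of $\cP$ is within $\delta/3$ of $\cP^*$ in $\norm{\cdot}_\cF$. Draw $\ell = \lceil 18\ln(6N)/\delta^2 \rceil$ samples and compute the integers $c_\phi = \sum_i \phi(x_i)g(x_i)$ for $\phi \in \cF$. By Hoeffding's inequality, with probability at least $2/3$, each $c_\phi/\ell$ is within $\delta/3$ of $\ip{\phi}{g}$. The estimate is
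\[
\frac{1}{\ell}\, \min_{f \in \cP^*}\, \max_{\phi \in \cF}\, \Bigl\lvert c_\phi - \bigl\lfloor \ell\ip{\phi}{f} \bigr\rfloor \Bigr\rvert.
\]
The net, the sampling, and the rounding each contribute an error of at most $\delta/3$. Computing the $c_\phi$ takes $O(\ell N s + \ell N \log \ell)$ gates. The integers $\lfloor \ell\ip{\phi}{f} \rfloor$ are built into the circuit, so the remaining work takes $O(\abs{\cP^*} N \log \ell)$ gates. The total is within the stated bound. To test $\cP$, run the estimator with accuracy $\delta/2$ and accept when its output is at most $\delta/2$.
\end{proof}

\section{Attaining the Square}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. Section~\ref{sec:separate} shows that a simple statistic bounds the cost of making one fractional function look like another to the tester. Section~\ref{sec:repair} uses pinning to transfer this bound to random pairs of Boolean functions, and Section~\ref{sec:cover} extends it to all pairs. Section~\ref{sec:distr} treats distributions.

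Until Section~\ref{sec:distr}, fix a size-$s$ tester for $\cP$ and a family $\cF_0$ of $O(m^5 2^m)$ restrictions satisfying \eqref{eq:lipschitz}. Set
\[
\rho = \eta/5, \qquad L = 200m, \qquad q = \lceil L^2/\rho^2 \rceil.
\]

\begin{definition}[Threshold Statistics]
The class $\Phi$ consists of the functions that equal $+1$ where $R_1(x) + \cdots + R_q(x) \ge \tau$ and $-1$ elsewhere, for $R_1, \ldots, R_q \in \pm\cF_0$ and an integer $\tau \in [-q, q+1]$.
\end{definition}

Each member of $\Phi$ has complexity $O(qs) = O(m^2 s/\eta^2)$, and $\log\abs{\Phi} = O(qm) = O(m^3/\eta^2)$. The family in Theorem~\ref{thm:main} will be a much smaller subset of $\Phi$.

\subsection{Separating Fractional Functions}
\label{sec:separate}

\begin{lemma}[Separation]
\label{lem:separate}
For all $h_0, h_1 : \cX \to [0,1]$, there are $u : \cX \to [0,1]$ and $\phi \in \Phi$ such that
\[
p(u) \ge p(h_0) - \frac{2}{100} \qquad\text{and}\qquad \norm{u - h_1}_1 \le \ip{\phi}{h_0 - h_1} + \rho.
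\]
\end{lemma}

\begin{proof}
Write $v = h_0 - h_1$. Let $u$ attain the minimum
\[
V = \min_{u : \cX \to [0,1]} \Bigl( \norm{u - h_1}_1 + L\norm{h_0 - u}_{\cF_0} \Bigr).
\]
The candidate $h_0$ shows that $V \le 1$. Thus $\norm{h_0 - u}_{\cF_0} \le 1/L$, and \eqref{eq:lipschitz} gives the first conclusion. Since $\norm{u-h_1}_1 \le V$, it remains to find $\phi \in \Phi$ with $V \le \ip{\phi}{v} + \rho$.

The penalty $L\norm{h_0-u}_{\cF_0}$ is the maximum of $\ip{\psi}{h_0-u}$ over $\psi \in L \cdot \mathrm{conv}(\pm\cF_0)$. The resulting objective is convex in $u$ and affine in $\psi$, and both domains are compact and convex. By the minimax theorem, there is a single such $\psi$ with
\[
V = \min_{u' : \cX \to [0,1]} \Bigl( \norm{u' - h_1}_1 + \ip{\psi}{h_0 - u'} \Bigr).
\]
At each point $x$, let $u'(x)$ be the better of $h_0(x)$ and $h_1(x)$. This gives
\[
V \le \E_x \min\bigl\{\abs{v(x)},\ \psi(x)v(x)\bigr\} \le \ip{[\psi]_{-1}^1}{v}.
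\]
The last inequality holds pointwise. If $\abs{\psi} \le 1$ or $\psi v < 0$, then $\psi v \le [\psi]_{-1}^1 v$. Otherwise $\abs{v} = [\psi]_{-1}^1 v$.

Write $\psi = L \cdot \E[R]$ for a random $R \in \pm\cF_0$, and let $\widehat\psi = (L/q)(R_1 + \cdots + R_q)$ for independent copies of $R$. Then $\E\norm{\widehat\psi - \psi}_1 \le L/\sqrt{q} \le \rho$, so we may fix an outcome with $\norm{\widehat\psi - \psi}_1 \le \rho$. Clipping is $1$-Lipschitz and $\abs{v} \le 1$, so $V \le \ip{[\widehat\psi]_{-1}^1}{v} + \rho$. Finally, for uniform $\theta \in [-1,1]$, let $\phi_\theta$ equal $+1$ where $\widehat\psi \ge \theta$ and $-1$ elsewhere. Each $\phi_\theta$ lies in $\Phi$, and $\E_\theta[\phi_\theta] = [\widehat\psi]_{-1}^1$. Some $\phi_\theta$ therefore has the required correlation with $v$.
\end{proof}

\subsection{Repairing a Random Pair}
\label{sec:repair}

Say that $\phi$ \emph{serves} a pair $(f,g) \in \cP \times \bit^\cX$ if
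\[
\dist(g,\cP) \le \eps + \ip{\phi}{f-g} + 4\rho.
\]
The next lemma is the heart of the paper. It makes no assumption about how $f$ and $g$ are correlated.

\begin{lemma}[Repair]
\label{lem:repair}
Suppose that $\abs{\cX} \ge 100\max(m^2, \rho^{-2})$. For every distribution $\pi$ on $\cP \times \bit^\cX$, there is a list of $2^{O(m^2 + \rho^{-4})}$ members of $\Phi$ such that a pair drawn from $\pi$ is served by a member of the list with probability at least $1/3$.
\end{lemma}

\begin{proof}
Draw $(f,g) \sim \pi$. We reveal part of this pair, and then use the revealed data to choose both a statistic and a way of editing $g$.

\paragraph{Step 1: Pinning the Pair} Let $\nu$ be the law of $(x, f(x), g(x))$ for uniform $x \in \cX$. Apply Lemma~\ref{lem:pin} with $U = \cX$, $\Sigma = \bit^2$, and $b = \max(m, \lceil 400/\rho^2 \rceil)$. We obtain $t = O(m^2 + \rho^{-4})$, and $W$ records the values of $f$ and $g$ at $t$ random points. Put
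\[
h_0 = \E[f \mid W], \qquad h_1 = \E[g \mid W].
\]
Under $\bar\nu$, the point $x$ is uniform, and given $x$ the two labels have laws $\cB(h_0(x))$ and $\cB(h_1(x))$. For each value of $W$, fix $u$ and $\phi$ as in Lemma~\ref{lem:separate}.

\paragraph{Step 2: Editing the Function} Define flip probabilities, with the convention $0/0 = 0$, by
\[
c(x,0) = \frac{(u(x) - h_1(x))_+}{1 - h_1(x)}, \qquad c(x,1) = \frac{(h_1(x) - u(x))_+}{h_1(x)}.
\]
Suppose that a bit $y \sim \cB(h_1(x))$ is flipped with probability $c(x,y)$. Then the result has law $\cB(u(x))$, and the overall probability of a flip is $\abs{u(x) - h_1(x)}$. Let $g'$ be the random Boolean function obtained from $g$ by flipping each value $g(x)$ independently with probability $c(x,g(x))$.

\paragraph{Step 3: Running the Tester} Consider the following experiment. Take the samples $w_{t+1}, \ldots, w_{t+m}$, keep their $g$-labels, flip each of these independently according to $c$, and run the tester. This can be coupled to agree with a run of the tester on $g'$ unless two of the $m$ points coincide, which has probability at most $m^2/(2\abs{\cX}) \le 1/200$.

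Given $W$, the experiment is a fixed randomized function of those $m \le b$ samples. If they were independent draws from $\bar\nu$, it would accept with probability exactly $p(u)$. Its conditional acceptance probability is therefore at least $p(u) - \Delta(W)$. Running the tester on the $f$-labels instead shows that $p(h_0) \ge \E[p(f) \mid W] - \Delta(W) \ge 2/3 - \Delta(W)$. Combining these facts with Lemma~\ref{lem:pin}(a) and Lemma~\ref{lem:separate} gives
\[
\E[p(g')] \ge \frac{2}{3} - 2\E[\Delta(W)] - \frac{2}{100} - \frac{1}{200} \ge \frac{2}{3} - \frac{1}{20}.
\]
By \eqref{eq:sound}, we have $g' \in \cP_\eps$ with probability at least $0.425$.

\paragraph{Step 4: Bounding the Cost} Let $\Gamma = \E_x[c(x,g(x))]$. Given $(f,g,W)$, the distance $\dist(g,g')$ is an average of $\abs{\cX}$ independent bits and has mean $\Gamma$. By Chebyshev's inequality, it exceeds $\Gamma + \rho$ with probability at most $1/(4\abs{\cX}\rho^2) \le 1/400$. Next, consider
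\[
A(x,y,y') = \tfrac{1}{2}\bigl(c(x,y') - \phi(x)(y - y')\bigr) \in [-1,1],
\]
which is determined by $W$. Its two means are
\[
2\nu(A) = \Gamma - \ip{\phi}{f-g}, \qquad 2\bar\nu(A) = \norm{u-h_1}_1 - \ip{\phi}{h_0-h_1} \le \rho.
\]
By Lemma~\ref{lem:pin}(b), we have $\Gamma \le \ip{\phi}{f-g} + 3\rho$ with probability at least $0.97$. Hence, with probability at least $0.425 - 0.0025 - 0.03 > 1/3$,
\[
\dist(g,\cP) \le \eps + \dist(g,g') \le \eps + \ip{\phi}{f-g} + 4\rho.
\]

\paragraph{Step 5: Fixing the Points} The event that $\phi$ serves $(f,g)$ depends only on $(f,g)$ and the $t$ revealed points, and these points are independent of $(f,g)$. Fix them so that the event still has probability at least $1/3$. Now $W$, and with it $\phi$, takes at most $4^t$ values. These values of $\phi$ form the list.
\end{proof}

\subsection{Constructing the Family}
\label{sec:cover}

\thmmain*

\begin{proof}
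The upper bound on $d_\cF$ holds for every family, since $\abs{\ip{\phi}{f-g}} \le \dist(f,g)$. We prove the lower bound.

If $\abs{\cX} < 100\max(m^2, \rho^{-2})$, let $\cF$ contain all functions $\cX \to \{-1,1\}$. There are $2^{\abs{\cX}}$ of them, each has complexity $O(\abs{\cX})$, and $d_\cF(g,\cP) = \dist(g,\cP)$. So we may assume that Lemma~\ref{lem:repair} applies.

Apply Corollary~\ref{cor:net}, with the family $\Phi$ and $\delta = \rho/4$, to the functions $(1 + f - g)/2$. This divides the pairs $(f,g) \in \cP \times \bit^\cX$ into $E$ classes, where
\[
\log E = O(\rho^{-2}\log\abs{\Phi}) = O(m^3/\eta^4).
\]
Within a class, the differences $f-g$ are within $\rho$ of each other in $\norm{\cdot}_\Phi$. From each class, choose a representative $(f^*,g^*)$ that maximizes $\dist(g^*,\cP)$.

Start with $\cF = \varnothing$. While some representative is not served by any member of $\cF$, apply Lemma~\ref{lem:repair} to the uniform distribution on the unserved representatives and add the resulting list to $\cF$. Each round serves at least a third of those that remain, so there are at most $1 + \log_{3/2} E$ rounds. Therefore
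\[
\abs{\cF} \le O(m^3/\eta^4) \cdot 2^{O(m^2 + \rho^{-4})} = 2^{O(m^2 + \eta^{-4})}.
\]
The complexity bound holds because $\cF \subseteq \Phi$.

Finally, take any pair $(f,g)$, its representative $(f^*,g^*)$, and a statistic $\phi \in \cF$ that serves the representative. Then
\[
\dist(g,\cP) \le \dist(g^*,\cP) \le \eps + \ip{\phi}{f^*-g^*} + 4\rho \le \eps + \norm{f-g}_\cF + 5\rho.
\]
Since $5\rho = \eta$, minimizing over $f \in \cP$ completes the proof.
\end{proof}

\subsection{Arbitrary Distribution Properties}
\label{sec:distr}

Here $f$ and $g$ are distributions on $[D]$, and $\dist(g,\cP) = \inf_{f \in \cP} \TV(f,g)$. We let $p(g)$ be the probability that the tester accepts $m$ independent draws from $g$, so \eqref{eq:sound} continues to hold. The argument is shorter than before, since we do not track circuit size and the repaired object needs no rounding.

\thmdistr*

\begin{proof}
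Let $\rho = \eta/5$. Say that $S \subseteq [D]$ serves a pair $(f,g)$ with $f \in \cP$ if $\dist(g,\cP) \le \eps + f(S) - g(S) + 2\rho$.

\paragraph{Step 1: Repairing a Random Pair} Draw $(f,g)$ from any finitely supported distribution on such pairs. Apply Lemma~\ref{lem:pin} with $U$ a single point, $\Sigma = [D]^2$, $\nu = f \otimes g$, and $b = \max(m, \lceil 400/\rho^2 \rceil)$. This gives $t = O(b^2 \log D)$. The marginals of $\bar\nu$ are $h_0 = \E[f \mid W]$ and $h_1 = \E[g \mid W]$. Define
\[
S = \{z : h_0(z) > h_1(z)\}, \qquad c(z) = \frac{(h_1(z) - h_0(z))_+}{h_1(z)},
\]
again with $0/0 = 0$. Consider the random map that, with probability $c(z)$, replaces $z$ by a draw from the distribution proportional to $(h_0 - h_1)_+$. It sends $h_1$ to $h_0$, and $\sum_z h_1(z)c(z) = h_0(S) - h_1(S)$. Let $g'$ be the image of $g$ under this map, so that $\TV(g,g') \le \sum_z g(z)c(z)$.

Applying the map independently to the next $m$ samples of $g$ produces $m$ samples of $g'$. Hence
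\[
\E[p(g') \mid W] \ge p(h_0) - \Delta(W) \ge \E[p(f) \mid W] - 2\Delta(W).
\]
By \eqref{eq:sound} and Lemma~\ref{lem:pin}(a), we have $g' \in \cP_\eps$ with probability at least $0.47$. The function
\[
A(z,z') = \tfrac{1}{2}\bigl(c(z') - \mathbf{1}_S(z) + \mathbf{1}_S(z')\bigr) \in [-1,1]
\]
has $\bar\nu(A) = 0$. By Lemma~\ref{lem:pin}(b), we have $\sum_z g(z)c(z) \le f(S) - g(S) + 2\rho$ with probability at least $0.97$. So $S$ serves $(f,g)$ with probability more than $1/3$. As $S$ is a function of $W$, it ranges over at most $D^{2t} = 2^{O(M)}$ sets.

\paragraph{Step 2: Covering All Pairs} Group the pairs $(f,g)$ by rounding all of their probabilities down to multiples of $\rho/D$. There are at most $(1 + D/\rho)^{2D}$ classes. Choose any representative $(f^*,g^*)$ from each, so that $\TV(f,f^*) \le \rho$ and $\TV(g,g^*) \le \rho$ for all $(f,g)$ in its class. As in the proof of Theorem~\ref{thm:main}, $O(D\log(D/\rho))$ greedy applications of Step 1 yield a family $\cS$ of $2^{O(M)}$ sets that serves every representative. If $S$ serves the representative of $(f,g)$, then
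\[
\dist(g,\cP) \le \dist(g^*,\cP) + \rho \le \eps + f^*(S) - g^*(S) + 3\rho \le \eps + f(S) - g(S) + 5\rho.
\]

\paragraph{Step 3: Estimating the Distance} With $O(M/\eta^2)$ samples, the empirical distribution $\widehat{g}$ is within $\eta$ of $g$ on every $S \in \cS$ with probability at least $2/3$. Output $\inf_{f \in \cP} \max_{S \in \cS} \abs{f(S) - \widehat{g}(S)}$. This is at least $\dist(g,\cP) - \eps - 2\eta$ by Step 2, and it is at most $\dist(g,\cP) + \eta$ by the definition of total variation.
\end{proof}

\section{Proving the Lower Bounds}
\label{sec:lower}

\subsection{The Number of Parts}

The idea is that a suitable partition must be correlated with every dictator, and this forces it to have large entropy. The last step below is the entropic argument for Chang's inequality \cite{IMR14}.

\thmparts*

\begin{proof}
The tester accepts when some dictator agrees with all $m$ samples. It has size $O(mn)$ and always accepts a dictator. It accepts a function outside $\cP_\eps$ with probability at most $n(1-\eps)^m \le 1/3$.

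Fix a partition witnessing the symmetry of $\cQ$. Let $\chi_i(x) = (-1)^{x_i}$, and let $\bar\chi_i(x)$ be the average of $\chi_i$ over the part containing $x$. Let $\sigma$ be a uniformly random permutation of $\cX$ that preserves each part, and fix $i$. The $i$th dictator composed with $\sigma$ lies in $\cQ \subseteq \cP_\eps$. So for every $\sigma$, there is a $j$ with $\ip{\chi_j}{\chi_i \circ \sigma} \ge \beta$.

For fixed $j$, this inner product has mean $\ip{\chi_j}{\bar\chi_i} \le \norm{\bar\chi_i}_2$. On a part $S$ with $\abs{S} \ge 2$, the standard variance formula for a randomly permuted sum gives
\[
\mathrm{Var}\Bigl(\sum_{x \in S} \chi_j(x)\chi_i(\sigma(x))\Bigr) = \frac{\sum_{x \in S}(\chi_j - \bar\chi_j)^2(x) \cdot \sum_{x \in S}(\chi_i - \bar\chi_i)^2(x)}{\abs{S}-1} \le 2\abs{S}.
\]
Different parts are independent, so the inner product has variance at most $2^{1-n}$. By Chebyshev's inequality and the assumption $8n/(\beta^2 2^n) < 1$, some $\sigma$ puts all $n$ inner products within $\beta/2$ of their means. It follows that $\norm{\bar\chi_i}_2 \ge \beta/2$.

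Let $Z$ be the part containing a uniform $x$. Independence of the coordinates and Pinsker's inequality now give
\[
\ln k \ge I(x;Z) \ge \sum_{i=1}^n I(x_i;Z) \ge \frac{1}{2}\sum_{i=1}^n \norm{\bar\chi_i}_2^2 \ge \frac{\beta^2 n}{8}. \qedhere
\]
\end{proof}

\subsection{The Quadratic Loss}

Our example is tested by looking for collisions. For part (b), we use the familiar method of matching moments \cite{RRSS09}.

\thmsquare*

\begin{proof}
The first $d$ bits divide $\cX$ into $K$ blocks. If $g$ has density $g_j$ on block $j$, then $\dist(g,\cP)$ is the average of $\min(g_j, 1-g_j)$ over the blocks.

\paragraph{Testing} Call two samples a \emph{conflict} if they lie in the same block and have different labels. Reject if there is a conflict, which never happens for $g \in \cP$. If $g \notin \cP_\eps$, then a given pair of samples is a conflict with probability $\mu = K^{-2}\sum_j 2g_j(1-g_j) \ge \eps/K$. Two pairs that share one sample are both conflicts with probability at most $\mu/K$, and disjoint pairs are independent. For $m \ge 2$, the number $Y$ of conflicts thus has $\E[Y] \ge m^2\mu/4$ and $\mathrm{Var}(Y) \le \E[Y] + m^3\mu/K$. By Chebyshev's inequality,
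\[
\Pr[Y = 0] \le \frac{4K}{m^2\eps} + \frac{16}{m\eps},
\]
which is at most $1/3$ for some $m = O(\sqrt{K/\eps} + 1/\eps)$.

\paragraph{Determining} Let $f$ be uniform in $\cP$ and let $g(x) = f(x) \oplus x_n$. Then $\dist(g,\cP) = 1/2$ and $f(x) - g(x) = (2f(x)-1)x_n$. For a fixed statistic $\phi$, the correlation $\ip{\phi}{f-g}$ is a sum of $K$ independent random signs with coefficients of magnitude at most $1/(2K)$. By Hoeffding's inequality, its absolute value exceeds $\delta$ with probability at most $2e^{-2K\delta^2}$. A family of $N$ statistics with margin $\delta$ must separate every such pair, so $2Ne^{-2K\delta^2} \ge 1$. This proves (a).

\paragraph{Estimating} Each block has $B$ points. Let $\pi_0$ fill the blocks with independent uniformly random strings of even weight, and let $\pi_1$ do the same with odd weight. The expected distances $a_0$ and $a_1$ from $\cP$ depend only on $B$, and
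\[
B(a_0 - a_1) = 2^{1-B}\sum_{w=0}^B (-1)^w \binom{B}{w}\min(w, B-w).
\]
The sum is a $B$th finite difference. The second difference of $\min(w,B-w)$ is $-2$ when centered at $B/2$ and is $0$ elsewhere. Hence the sum has absolute value $2\binom{B-2}{B/2-1} > 0$. Set $\eps = \abs{a_0-a_1}/6$.

As $K \to \infty$, the distance under $\pi_i$ converges in probability to $a_i$. An estimator with error $2\eps$ therefore distinguishes $\pi_0$ from $\pi_1$ with advantage $1/3 - o(1)$. But any $B-1$ values within a block are uniformly random under both distributions. So the two views are identically distributed unless some block is seen in full. With $\ell$ samples, this has probability at most $K(\ell/K)^B$. We conclude that $\ell = \Omega(K^{1-1/B})$, which proves (b).
\end{proof}

\begin{thebibliography}{CFGMS22}

\bibitem[BBBY12]{BBBY12} M.-F. Balcan, E. Blais, A. Blum, and L. Yang. Active property testing. In \emph{FOCS}, 2012.

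\bibitem[BDF26]{BDF26} M. Bun, R. Desai, and R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645, 2026.

\bibitem[BI91]{BI91} G. Benedek and A. Itai. Learnability with respect to fixed distributions. \emph{Theoretical Computer Science}, 86(2), 1991.

\bibitem[BY19]{BY19} E. Blais and Y. Yoshida. A characterization of constant-sample testable properties. \emph{Random Structures \& Algorithms}, 55(1), 2019. arXiv:1612.06016.

\bibitem[CFGMS22]{CFGMS22} S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra, and S. Sen. Exploring the gap between tolerant and non-tolerant distribution testing. In \emph{RANDOM}, 2022. arXiv:2110.09972.

\bibitem[CS26]{CS26} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.

\bibitem[DT26]{DT26} C. Dwork and P. Tankala. Efficient and private property testing via indistinguishability. arXiv:2511.03653, version of April 6, 2026.

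\bibitem[FN07]{FN07} E. Fischer and I. Newman. Testing versus estimation of graph properties. \emph{SIAM Journal on Computing}, 37(2), 2007.

\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem[GKS23]{GKS23} L. Gishboliner, N. Kushnir, and A. Shapira. Testing versus estimation of graph properties, revisited. In \emph{RANDOM}, 2023.

\bibitem[Gow10]{Gow10} W. T. Gowers. Decompositions, approximate structure, transference, and the Hahn--Banach theorem. \emph{Bulletin of the London Mathematical Society}, 42(4), 2010.

\bibitem[GR16]{GR16} O. Goldreich and D. Ron. On sample-based testers. \emph{ACM Transactions on Computation Theory}, 8(2), 2016.

\bibitem[IMR14]{IMR14} R. Impagliazzo, C. Moore, and A. Russell. An entropic proof of Chang's inequality. \emph{SIAM Journal on Discrete Mathematics}, 28(1), 2014.

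\bibitem[JKR19]{JKR19} V. Jain, F. Koehler, and A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. In \emph{STOC}, 2019.

\bibitem[KL18]{KL18} P. Kothari and R. Livni. Agnostic learning by refuting. In \emph{ITCS}, 2018. arXiv:1709.03871.

\bibitem[Mon08]{Mon08} A. Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.

\bibitem[MR17]{MR17} P. Manurangsi and P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

\bibitem[Pan08]{Pan08} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54(10), 2008.

\bibitem[Pis81]{Pis81} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.

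\bibitem[PRR06]{PRR06} M. Parnas, D. Ron, and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{Journal of Computer and System Sciences}, 72(6), 2006.

\bibitem[RRSS09]{RRSS09} S. Raskhodnikova, D. Ron, A. Shpilka, and A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM Journal on Computing}, 39(3), 2009.

\bibitem[RT12]{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\bibitem[RTTV08]{RTTV08} O. Reingold, L. Trevisan, M. Tulsiani, and S. Vadhan. Dense subsets of pseudorandom sets. In \emph{FOCS}, 2008.

\bibitem[TTV09]{TTV09} L. Trevisan, M. Tulsiani, and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.

\bibitem[Vad17]{Vad17} S. Vadhan. On learning vs.\ refutation. In \emph{COLT}, 2017.

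\bibitem[VV11]{VV11} G. Valiant and P. Valiant. The power of linear estimators. In \emph{FOCS}, 2011.

\end{thebibliography}

\end{document}
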